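\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}

\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\cro}{\operatorname{cr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{\bf Minimum Degree and Density of Outer $k$-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is outer $k$-planar if it can be drawn with its vertices in convex position and at most $k$ crossings on each edge. We show that the largest minimum degree of a bipartite outer $k$-planar graph is exactly $\floor{\sqrt{2k+1}}+1$, which closes a gap left open by Pfister. The same answer holds for triangle-free graphs, and we solve the problem for $K_{r+1}$-free graphs up to an additive $O(r)$. We then bound the number of edges. For $n$-vertex outer $k$-planar graphs we lower the leading constant in Pfister's bound $(\sqrt2+o(1))\sqrt{k}\,n$ to $\sqrt{5/3}$. For bipartite graphs we narrow the range of this constant from $[1/\sqrt2,\sqrt2]$ to $[\sqrt{2/3},1]$.
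\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{convex drawing} of a simple graph places the vertices in convex position and draws the edges as line segments. A graph is \emph{outer $k$-planar} if it has a convex drawing in which each edge is crossed at most $k$ times. The case $k=0$ gives the outerplanar graphs, and much of their structure survives for larger $k$. For example, outer $k$-planar graphs have treewidth at most $\frac32k+2$ \cite{Firman}. This paper asks how large their minimum degree and their number of edges can be. The class is closed under taking subgraphs, so a bound on the minimum degree is also a bound on the degeneracy.

\paragraph{Minimum Degree.}
Pfister \cite{Pfister} proved that, for large $k$, a bipartite outer $k$-planar graph has minimum degree at most $2\sqrt{8k/11}+2\approx1.71\sqrt k$. His best example has minimum degree about $\sqrt{2k}\approx1.41\sqrt k$. The upper bound comes from an estimate for the maximum cut of a circulant graph, and he observed that even the best conceivable such estimate would only give about $1.63\sqrt k$. We close this gap for every $k$.

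\begin{theorem}
\label{thm:trianglefree}
In every convex drawing of a triangle-free graph with minimum degree $\delta\geq1$, some edge is crossed at least $\floor{\frac12(\delta-1)^2}$ times. For every $k\geq0$, the largest minimum degree of a bipartite outer $k$-planar graph, and also that of a triangle-free one, equals
$$\floor{\sqrt{2k+1}}+1.$$
\end{theorem}

The extremal graph is complete bipartite. When a larger clique is excluded, complete multipartite graphs are extremal up to an additive error.

\begin{theorem}
\label{thm:cliquefree}
For all $r\geq2$ and $k\geq0$, the largest minimum degree of a $K_{r+1}$-free outer $k$-planar graph lies between
$$2\sqrt{\tfrac{r-1}{r}\,k}-2r\qquad\text{and}\qquad 2\sqrt{\tfrac{r-1}{r}\,k}+6.$$
\end{theorem}

Now suppose that no clique is excluded. The conference version of the paper of Chaplick, Kryven, Liotta, L\"offler and Wolff \cite{Chaplick} announced the bound $\floor{\sqrt{4k+1}}+1$. That proof had an error, and the revised version proves a bound of about $2.12\sqrt k$. Pfister \cite{Pfister} obtained $2\sqrt{k+1}+2$ by an argument that he traces to a 2024 olympiad problem. A small refinement of this argument restores the announced value.

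\begin{theorem}
\label{thm:degeneracy}
For every $k\geq0$, the largest minimum degree of an outer $k$-planar graph equals $\floor{\sqrt{4k+1}}+1$, and the largest chromatic number equals $\floor{\sqrt{4k+1}}+2$.
\end{theorem}

These three theorems are proved in Section~\ref{sec:mindeg}. Each proof counts the crossings on one edge, chosen in Section~\ref{sec:significant} as an innermost edge that is large in a suitable sense. Harvey and Wood \cite{HarveyWood} make a choice of this kind (their \emph{significant node}) to bound the congestion of a graph embedded in a tree, and Pfister \cite{Pfister} chooses a shortest long edge. Both measure size by the number of vertices cut off. We measure it by the number of \emph{neighbours of an endpoint} that are cut off. This removes the need for a maximum cut estimate.

\paragraph{Number of Edges.}
Aichholzer et al.\ \cite{Aichholzer} showed that an $n$-vertex outer $k$-planar graph has at most about $2.465\sqrt k\,n$ edges for large $k$. Pfister \cite{Pfister} improved this to $(\sqrt2+o(1))\sqrt k\,n$ as $k\to\infty$. For bipartite graphs he had no better upper bound, gave examples with about $\sqrt{k/2}\,n$ edges, and asked for the gap to be closed. In Section~\ref{sec:avgdeg} we improve both sides.

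\begin{theorem}
\label{thm:cliquefreedensity}
For $r\geq2$, every $K_{r+1}$-free outer $k$-planar graph on $n$ vertices has at most
$$\Big(\sqrt{\tfrac{2(r-1)}{r}\,k}+6\Big)n$$
edges. In particular, a bipartite one has at most $(\sqrt k+6)n$ edges. For all $k\geq6$ and all even $n$, some bipartite outer $k$-planar graph on $n$ vertices has at least $(\sqrt{2k/3}-2)n-k$ edges.
\end{theorem}

As $r$ grows, the constant in Theorem~\ref{thm:cliquefreedensity} tends to Pfister's $\sqrt2$. In Section~\ref{sec:general} we get below $\sqrt 2$ for all graphs, by taking a weighted average over many edges.

\begin{theorem}
\label{thm:density}
Every outer $k$-planar graph on $n$ vertices has at most $\big(\sqrt{5k/3}+6\big)n$ edges.
\end{theorem}

Gluing cliques together gives examples with about $\sqrt k\,n$ edges \cite{Abrego}, and a recent preprint \cite{kpage} gives examples with $(2/\sqrt3-o(1))\sqrt k\,n$ edges. (That preprint also contains an upper bound. We have not compared its constant with ours, and claim an improvement only over \cite{Pfister}.) Unlike the minimum degree problems, the two density problems are not settled here. The leading constant lies between $1.154$ and $1.291$ in general, and between $0.816$ and $1$ for bipartite graphs.

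\section{Crossings and Significant Edges}
\label{sec:significant}

Given a convex drawing of $G$, number the vertices $1,\dots,n$ around the boundary, and picture them from left to right. When we name an edge $ab$, we assume that $a<b$. The \emph{interior} of $ab$ is the set $S=\{a+1,\dots,b-1\}$. Another edge crosses $ab$ exactly when it has one end in $S$ and one end outside $[a,b]$. Let $\cro(ab)$ be the number of such edges. Write $e(X)$ for the number of edges inside a set $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

For $v\in S$, let $\lambda(v)$ and $\mu(v)$ be the numbers of neighbours of $v$ in $[a,v)$ and in $(v,b]$ respectively. Then
\begin{equation}
\label{eq:cr}
\cro(ab)=\sum_{v\in S}\big(\deg(v)-\lambda(v)-\mu(v)\big)=\sum_{v\in S}\deg(v)-2e(S)-e(S,\{a,b\}).
\end{equation}

Let $h$ be a positive integer. An edge is \emph{$h$-heavy} if one of its ends has at least $h$ neighbours in its interior. An edge $ab$ is \emph{$h$-significant} if it is the only $h$-heavy edge with both ends in $[a,b]$.

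\begin{lemma}
\label{lem:significant}
If $G$ has minimum degree at least $h+1$, then there is an $h$-significant edge. If $ab$ is $h$-significant with interior $S$, then:
\begin{itemize}
\item[(a)] $\lambda(v)\leq h$ and $\mu(v)\leq h$ for every $v\in S$;
\item[(b)] each of $a$ and $b$ has at most $h$ neighbours in $S$, and one of them has exactly $h$.
\end{itemize}
\end{lemma}

\begin{proof}
The edge from vertex $1$ to its last neighbour is $h$-heavy. An $h$-heavy edge $ab$ with $b-a$ minimum is $h$-significant.

Suppose that some $v\in S$ has more than $h$ neighbours in $[a,b]$ on one side. The edge from $v$ to the farthest of them is $h$-heavy, lies in $[a,b]$, and is not $ab$. This is a contradiction, which proves (a). The same contradiction arises if $a$ or $b$ has more than $h$ neighbours in $S$. Since $ab$ is $h$-heavy, (b) follows.
\end{proof}

The next lemma shows that an excluded clique makes the interior of a significant edge sparse. We use Tur\'an's theorem \cite{Turan} in the following form: for $q\geq1$, a $K_{q+1}$-free graph on $p$ vertices has at most $\frac{q-1}{2q}p^2$ edges. The second case of the proof adapts the usual induction for that theorem by vertex degrees.

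\begin{lemma}
\label{lem:sparse}
Let $G$ be $K_{r+1}$-free, where $r\geq2$, and put $c:=\frac{r}{r-1}$. If $S$ is the interior of an $h$-significant edge, then
$$h|S|-e(S)\geq\tfrac12ch^2-\tfrac18.$$
If $|S|<ch$, then $h|S|-e(S)\geq\frac12ch^2$.
\end{lemma}

\begin{proof}
Let $s:=|S|$. First suppose that $s\geq ch$. Let $p$ be an integer nearest to $ch$, so that $p\leq s$, and let $P$ consist of the first $p$ vertices of $S$. By Lemma~\ref{lem:significant}(a), each vertex of $S\setminus P$ has at most $h$ neighbours to its left in $S$. Thus $e(S)\leq e(P)+h(s-p)$. By Tur\'an's theorem,
$$hs-e(S)\geq hp-e(P)\geq hp-\frac{p^2}{2c}=\frac{ch^2}{2}-\frac{(p-ch)^2}{2c}\geq\frac{ch^2}2-\frac18.$$

Now suppose that $s<ch$. Let $Z$ be a largest subset of $S$ that induces a $K_r$-free graph, and put $z:=|Z|$. The neighbourhood of any vertex of $G$ induces a $K_r$-free graph. Hence every vertex has at most $z$ neighbours in $S$, and $z\geq h$ by Lemma~\ref{lem:significant}(b). Count the edges inside $Z$ by Tur\'an's theorem, and the other edges of $G[S]$ at their ends in $S\setminus Z$. This gives
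$$e(S)\leq\frac{r-2}{2(r-1)}z^2+(s-z)z=sz-\frac{cz^2}{2}.$$
The right side decreases in $z$ for $z\geq s/c$, and $z\geq h>s/c$. Therefore $e(S)\leq sh-\frac12ch^2$.
\end{proof}

\section{Bounds on the Minimum Degree}
\label{sec:mindeg}

Throughout this section $G$ has a convex drawing and minimum degree $\delta$. The upper bounds are trivial for $\delta\leq1$, so assume that $\delta\geq2$. Put $h:=\floor{\delta/2}$. By Lemma~\ref{lem:significant} there is an $h$-significant edge $ab$. Let $S$ be its interior and let $s:=|S|$, so that $s\geq h$. By \eqref{eq:cr},
\begin{equation}
\label{eq:threeparts}
\cro(ab)\geq(\delta-2h)s+\sum_{v\in S}(h-\lambda(v))+\sum_{v\in S}(h-\mu(v)).
\end{equation}
Every term on the right is non-negative by Lemma~\ref{lem:significant}(a). Checking both parities of $\delta$ shows that
\begin{equation}
\label{eq:parity}
h(\delta-h-1)=\floor{\tfrac14(\delta-1)^2}\qquad\text{and}\qquad 2h(\delta-h-1)=\floor{\tfrac12(\delta-1)^2}.
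\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
Let $G$ be triangle-free. We show that $\cro(ab)\geq2h(\delta-h-1)$.

Suppose that $s\geq2h$, and let $P$ consist of the first $2h$ vertices of $S$. The set $P\cup\{a\}$ has $2h+1$ vertices, so by Tur\'an's theorem
$$\sum_{v\in P}\lambda(v)=e(P\cup\{a\})\leq\floor{\tfrac14(2h+1)^2}=h^2+h.$$
Hence the first sum in \eqref{eq:threeparts} is at least $2h^2-(h^2+h)=h^2-h$. By symmetry, so is the second. Thus
$$\cro(ab)\geq2h(\delta-2h)+2(h^2-h)=2h(\delta-h-1).$$

Suppose instead that $s<2h$. Lemma~\ref{lem:sparse} with $r=2$ gives $e(S)\leq hs-h^2$. No vertex is adjacent to both $a$ and $b$, so $e(S,\{a,b\})\leq s$. By \eqref{eq:cr},
$$\cro(ab)\geq\delta s-2(hs-h^2)-s=2h^2+(\delta-2h-1)s.$$
If $\delta=2h+1$, this equals $2h^2$. If $\delta=2h$, it equals $2h^2-s>2h^2-2h$. In both cases it is at least $2h(\delta-h-1)$.

By \eqref{eq:parity}, this proves the first assertion. Now $\floor{\frac12(\delta-1)^2}\leq k$ if and only if $(\delta-1)^2\leq2k+1$, which gives the upper bound in the second assertion.

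For sharpness, draw $K_{\delta,\delta}$ with its two colours alternating around the boundary. Each edge has $i$ vertices of each colour on one side, for some $i$, and $\delta-1-i$ of each colour on the other. It is therefore crossed $2i(\delta-1-i)\leq\floor{\frac12(\delta-1)^2}$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliquefree}]
Let $G$ be $K_{r+1}$-free with at most $k$ crossings per edge, and put $c:=\frac r{r-1}$. By \eqref{eq:cr} and Lemmas~\ref{lem:significant}(b) and~\ref{lem:sparse},
$$k\geq\cro(ab)\geq2(hs-e(S))-2h\geq ch^2-2h-\tfrac14.$$
Since $c>1$, it follows that $(h-\frac1c)^2\leq\frac kc+\frac54$. Hence $h<\sqrt{k/c}+\frac52$, and $\delta\leq2h+1<2\sqrt{k/c}+6$.

For the lower bound, take $n=rp$ vertices, put vertex $v$ in the class $v\bmod r$, and join every two vertices in different classes. This graph is $K_{r+1}$-free and $(r-1)p$-regular. Consider an interval of $t$ vertices, with $t_i$ of them in class $i$. The $t_i$ differ by at most $1$, so $\sum_it_i^2\leq t^2/r+r/4$. The number of edges leaving the interval is
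$$t(n-t)-\sum_it_i(p-t_i)\leq\frac{r-1}{r}\,t(n-t)+\frac r4\leq\frac{r(r-1)p^2+r}{4}.$$
This also bounds the number of crossings on any edge. The claimed lower bound is negative when $4k<r$. Otherwise take $p:=\floor{\sqrt{(4k-r)/(r(r-1))}}$, using a single vertex if $p=0$. The graph is outer $k$-planar, and its minimum degree is
$$(r-1)p\geq2\sqrt{k/c}-\sqrt{r-1}-(r-1)\geq2\sqrt{k/c}-2r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degeneracy}]
The $i$-th vertex $v$ of $S$ has $\lambda(v)\leq i$, and $s\geq h$. So the first sum in \eqref{eq:threeparts} is at least $\sum_{i=1}^h(h-i)=\binom h2$. By symmetry, so is the second. Using \eqref{eq:parity},
$$\cro(ab)\geq(\delta-2h)h+h(h-1)=\floor{\tfrac14(\delta-1)^2}.$$
Squares are $0$ or $1$ modulo $4$, so this is at most $k$ if and only if $(\delta-1)^2\leq4k+1$. Hence every subgraph of an outer $k$-planar graph has a vertex of degree at most $\floor{\sqrt{4k+1}}+1$, and greedy colouring uses at most $\floor{\sqrt{4k+1}}+2$ colours.

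As noted in \cite{Chaplick}, a complete graph attains both values. Indeed, each edge of $K_{\delta+1}$ is crossed $i(\delta-1-i)\leq\floor{\frac14(\delta-1)^2}$ times, where $i$ is the size of its interior.
\end{proof}

\section{Number of Edges when a Clique is Excluded}
\label{sec:avgdeg}

To replace minimum degree by average degree, we pass to a minimal dense subgraph, as in \cite{HarveyWood,Pfister}.

\begin{proof}[Proof of Theorem~\ref{thm:cliquefreedensity}]
Put $c:=\frac r{r-1}$, $x:=\sqrt{2k/c}$ and $h:=\floor x+6$. Suppose that some $K_{r+1}$-free outer $k$-planar graph $G$ has more than $h|V(G)|$ edges. Choose such a graph with as few vertices as possible, and draw it with at most $k$ crossings per edge.

If $X$ is a non-empty proper subset of $V(G)$, then $G-X$ has at most $h|V(G-X)|$ edges. So more than $h|X|$ edges have an end in $X$. In particular, $G$ has minimum degree at least $h+1$, and there is an $h$-significant edge $ab$. Let $S$ be its interior. An edge with an end in $S$ lies inside $S$, or joins $S$ to $\{a,b\}$, or crosses $ab$. By Lemmas~\ref{lem:significant}(b) and~\ref{lem:sparse},
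$$\cro(ab)>h|S|-e(S)-2h\geq\tfrac12ch^2-2h-\tfrac18\geq\tfrac12c\,h(h-4)-\tfrac18.$$
Since $h>x+5$, we have $h(h-4)>x^2+5$. Thus $\cro(ab)>\frac12cx^2=k$, a contradiction. This proves the upper bound.

For the lower bound we use a bipartite version of a zigzag drawing of a power of a path; compare \cite{kpage}. Let $t:=\floor{\sqrt{k/6}}$ and $n=2p$. Place vertices in the cyclic order $u_1,\dots,u_p,v_p,\dots,v_1$. Join two vertices whenever their indices differ by an element of $\{1,3,\dots,2t-1\}$. The parity of the index is a proper $2$-colouring. The number of edges is at least
$$4\sum_{i=1}^t(p-2i+1)=2tn-4t^2\geq(\sqrt{2k/3}-2)n-k.$$

It remains to count crossings. For a given $i$, at most $\sum_{j=1}^t(2j-2)=t^2-t$ edges $u_{i'}u_{i''}$ satisfy $i'<i<i''$. The same holds on the $v$-side.

An edge $u_iu_j$ has at most $2t-2$ vertices between its ends, and each of them has at most $2t$ neighbours on the $v$-side. Every other edge that crosses it passes over $u_i$ or $u_j$. So it has at most $2t(2t-2)+2(t^2-t)=6t^2-6t$ crossings. Edges $v_iv_j$ are symmetric.

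An edge $u_iv_j$ is crossed by at most $2(t^2-t)$ edges with both ends on one side. It is crossed by $u_{i'}v_{j'}$ exactly when $(i'-i)(j'-j)<0$. Put $D:=j-i$. No such edge has $j'-i'=D$, and for $D'\neq D$ at most $|D'-D|-1$ of them have $j'-i'=D'$. The possible values of $D'$ are $2t$ consecutive odd integers. If $q$ of them are less than $D$, then the total is at most $q^2+(2t-1-q)^2\leq(2t-1)^2$.

Hence every edge has at most $6t^2-6t+1\leq k$ crossings.
\end{proof}

\section{Number of Edges in General}
\label{sec:general}

The idea is to count crossings on two families of edges. The first consists of the longest edge to the right of each vertex. The second consists of the edges to the left of each vertex, suitably weighted. The second count loses something at each non-adjacent pair of vertices with a common neighbour between them. The weights are chosen so that the first count repays this loss.

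\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $G_0$ be drawn on the vertices $1,\dots,n$ with at most $k$ crossings per edge. For each vertex $w$ with a neighbour to its right, let $w^*$ be the last such neighbour. Obtain $G$ from $G_0$ by deleting all the edges $ww^*$. Put $m:=|E(G)|$ and $\rho:=m/n$, so that $|E(G_0)|\leq(\rho+1)n$.

From now on, adjacency refers to $G$. Let $d^-(v)$ and $d^+(v)$ be the numbers of neighbours of $v$ to its left and to its right. For vertices $w<y$, define
\begin{align*}
N(w,y)&:=|\{x: x<w,\ xy\in E(G)\}|,\\
M(w,y)&:=|\{x: x>y,\ wx\in E(G)\}|,\\
J(w,y)&:=|\{t: w<t<y,\ wt\in E(G),\ ty\in E(G)\}|.
\end{align*}
In a sum over pairs $(w,y)$ we abbreviate these to $N$, $M$ and $J$. Observe that
\begin{equation}
\label{eq:J}
J(w,y)\leq d^-(y)-N(w,y)\qquad\text{and}\qquad J(w,y)\leq d^+(w).
\end{equation}
Let $\mathcal O$ be the set of pairs $w<y$ such that $J(w,y)>0$ and $wy\notin E(G_0)$.

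\begin{claim}
\label{claim:right}
$\displaystyle kn\geq\sum_{wy\in E(G)}N+\sum_{(w,y)\in\mathcal O}\min\{N,J\}.$
\end{claim}

\begin{proof}
Fix a vertex $w$ for which $w^*$ is defined, and let $y>w$. If $y<w^*$, then the $N(w,y)$ edges $xy$ with $x<w$ cross $ww^*$. If $y>w^*$, then the $J(w,y)$ edges $ty$ with $wt\in E(G)$ cross $ww^*$, because $w<t<w^*<y$. Each of these edges has right end $y$, so none is counted twice. Their total number, over all $y$, is at most $k$.

Every edge $wy\in E(G)$ has $y<w^*$. For every $(w,y)\in\mathcal O$, the vertex $w^*$ is defined and differs from $y$. Summing over $w$ proves the claim.
\end{proof}

For a vertex $y$ with $L:=d^-(y)\geq1$, define
$$\gamma_y(x):=\min\Big\{\frac12,\ \frac{x}{L-x}\Big\}\quad\text{for }0\leq x<L,\qquad\gamma_y(L):=\frac12.$$
This function is non-decreasing and $\gamma_y(0)=0$. By \eqref{eq:J}, whenever $J(w,y)>0$,
\begin{equation}
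\label{eq:debt}
\gamma_y(N)\,J\leq\min\big\{N,\ \tfrac12J\big\}\leq\min\big\{N,\ \tfrac12(L-N)\big\}.
\end{equation}

\begin{claim}
\label{claim:left}
$\displaystyle\tfrac12kn+m\geq\sum_{wy\in E(G)}\gamma_y(N)\big(M+d^-(w)-J\big)-\sum_{(w,y)\in\mathcal O}\gamma_y(N)\,J.$
\end{claim}

\begin{proof}
Fix a vertex $y$ with left neighbours $a_0<\dots<a_{L-1}$, where $L\geq1$. Thus $N(a_i,y)=i$. Give the edge $a_iy$ the weight $\gamma_y(i+1)-\gamma_y(i)$. These weights are non-negative and add up to $\frac12$, so the weighted sum of the numbers $\cro(a_iy)$ is at most $\frac12k$. We bound this sum from below using two disjoint sets of crossing edges.

First take an edge $a_jx$ with $x>y$. It crosses $a_iy$ for every $i<j$, and so it contributes $\gamma_y(j)$. There are $M(a_j,y)$ such edges for each $j$.

Next take an edge $wa_j$ with $w<a_j$. It crosses $a_iy$ whenever $w<a_i$ and $i<j$. If $w$ is not adjacent to $y$, then it contributes $\gamma_y(j)-\gamma_y(N(w,y))$. If $w=a_i$ for some $i$, then it contributes this same expression minus the weight of $a_iy$. There are $d^-(a_j)$ such edges for each $j$, and $J(w,y)\leq L$ such edges for each $w$. So the subtracted weights total at most $\frac12L$.

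Adding these contributions gives
$$\tfrac12k\geq\sum_{j=0}^{L-1}\gamma_y(j)\big(M(a_j,y)+d^-(a_j)\big)-\sum_{w<y}\gamma_y(N(w,y))\,J(w,y)-\tfrac12L.$$
Now sum over $y$. The last terms total $\frac12m$. A pair with $J(w,y)>0$ is an edge of $G$, or belongs to $\mathcal O$, or has $y=w^*$. By \eqref{eq:J}, the pairs of the third kind contribute at most $\sum_w\frac12d^+(w)=\frac12m$ to the subtracted sum. The claim follows.
\end{proof}

Add the two claims. By \eqref{eq:debt}, each pair in $\mathcal O$ makes a non-negative net contribution to the right side. Hence
\begin{equation}
\label{eq:main}
\tfrac32kn+m\geq\sum_{wy\in E(G)}\Big(N-\gamma_y(N)\,J+\gamma_y(N)\big(M+d^-(w)\big)\Big).
\end{equation}

We now separate each summand into a part belonging to $y$ and a part belonging to $w$. By \eqref{eq:debt},
$$N-\gamma_y(N)\,J\geq\max\big\{0,\tfrac12(3N-d^-(y))\big\},$$
and this is also clear when $J=0$. Put $\kappa:=\frac95\rho$. If $0\leq\gamma\leq\frac12$ and $x\geq0$, then
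$$\gamma x\geq\gamma\min\{x,\kappa\}\geq\tfrac12\min\{x,\kappa\}-\kappa(\tfrac12-\gamma).$$
So the summand in \eqref{eq:main} is at least
$$\Big[\max\big\{0,\tfrac12(3N-d^-(y))\big\}-\kappa\big(\tfrac12-\gamma_y(N)\big)\Big]+\Big[\tfrac12\min\big\{M+d^-(w),\kappa\big\}\Big].$$
Assign the first bracket to $y$ and the second to $w$.

Consider a vertex $v$ with $d^-(v)=L$ and $d^+(v)=R$. On its left edges, $N$ takes each of the values $0,\dots,L-1$ once. On its right edges, $M$ takes each of the values $0,\dots,R-1$ once. Let $\Psi(x):=\int_0^x\min\{u,\kappa\}\,du$. Appendix~\ref{sec:sums} shows that the total assigned to $v$ is at least
$$f(L,R):=\tfrac13L^2-\tfrac12\Psi(L)+\tfrac12\Psi(L+R)-(1+0.095\kappa)L-\kappa.$$
The function $\Psi$ is convex. So is $\frac13L^2-\frac12\Psi(L)$, since its derivative $\frac23L-\frac12\min\{L,\kappa\}$ is increasing. Thus $f$ is convex for $L,R\geq0$. Both $d^-$ and $d^+$ have mean $\rho$. By \eqref{eq:main} and Jensen's inequality,
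$$\tfrac32k+\rho\geq f(\rho,\rho).$$
Finally, $\Psi(\rho)=0.5\rho^2$ and $\Psi(2\rho)=2\kappa\rho-\frac12\kappa^2=1.98\rho^2$. Therefore
$$f(\rho,\rho)=\big(\tfrac13-0.25+0.99-0.171\big)\rho^2-2.8\rho\geq0.9\rho^2-2.8\rho.$$
It follows that $\rho(\rho-\frac{38}9)\leq\frac53k$, and so $\rho\leq\sqrt{5k/3}+\frac{38}9$. Hence
$$|E(G_0)|\leq(\rho+1)n\leq\big(\sqrt{5k/3}+6\big)n.\qedhere$$
\end{proof}

\appendix
\section{Three Sums}
\label{sec:sums}

We justify the bound $f(L,R)$ used in Section~\ref{sec:general}. If $\varphi$ is monotone on $[0,T]$ and $T$ is a non-negative integer, then $\sum_{i=0}^{T-1}\varphi(i)$ differs from $\int_0^T\varphi$ by at most $|\varphi(T)-\varphi(0)|$. We apply this three times. (For $L=0$, the bounds \eqref{eq:S1} and \eqref{eq:S2} below are trivial.)

The function $\max\{0,\frac12(3x-L)\}$ rises from $0$ to $L$ on $[0,L]$ and has integral $\frac13L^2$. Thus
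\begin{equation}
\label{eq:S1}
\sum_{i=0}^{L-1}\max\big\{0,\tfrac12(3i-L)\big\}\geq\tfrac13L^2-L.
\end{equation}

The function $\frac12-\gamma_v(x)$ falls from $\frac12$ to $0$ and vanishes for $x\geq\frac13L$. Its integral over $[0,L]$ is
$$L\int_0^{1/3}\Big(\frac12-\frac u{1-u}\Big)\,du=\Big(\frac12-\ln\frac32\Big)L\leq0.095L.$$
Thus
\begin{equation}
\label{eq:S2}
\sum_{i=0}^{L-1}\big(\tfrac12-\gamma_v(i)\big)\leq0.095L+\tfrac12.
\end{equation}

The function $\min\{L+x,\kappa\}$ is non-decreasing and takes values in $[0,\kappa]$. Thus
\begin{equation}
\label{eq:S3}
\sum_{i=0}^{R-1}\min\{L+i,\kappa\}\geq\Psi(L+R)-\Psi(L)-\kappa.
\end{equation}

The total assigned to $v$ is the sum in \eqref{eq:S1}, minus $\kappa$ times the sum in \eqref{eq:S2}, plus half the sum in \eqref{eq:S3}. Substituting the three bounds gives $f(L,R)$.

\end{document}
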